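\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\pf}[2]{\bigl[\,#1\bigm|#2\,\bigr]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nonlinear waves outside an arbitrary obstacle]
{Nonlinear wave equations outside an arbitrary obstacle:
the lifespan for band-limited sources and a Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35L70; Secondary 35L20, 35P25}

\begin{document}

\begin{abstract}
We study analytic systems of nonlinear wave equations with the null condition
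outside a smooth obstacle in $\R^3$, with no hypothesis on trapped rays or on
the decay of local energy. For a source of size $\ve$ with time frequencies at
most $\sigma$, the solution exists up to time $\exp(a\ve^{-1/(A\sigma)})$ in
the semilinear case, and up to time $\exp(a\ve^{-1/(1+A\sigma)})$ in the
quasilinear case. For a Helmholtz resonator and large $\sigma$, the first bound
is optimal apart from the value of $A$. In the semilinear case, small analytic
sources give global solutions as soon as the cut-off resolvent satisfies a
condition of Brjuno type.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\mathcal O}$ be the closure of a bounded open subset of $\R^3$ with
smooth boundary, and suppose that $\Omega=\R^3\setminus{\mathcal O}$ is
connected. Nothing else is assumed about the obstacle ${\mathcal O}$. We study
the waves $u=(u_1,\dots,u_N)$ which a small source generates in $\Omega$:
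\begin{align}
&(\pa_t^2-c_i^2\Delta)u_i=F_i(\pa u,\nabla\pa u)+\ve f_i(t,x)
&&\text{in }(-\infty,T)\times\Omega,\label{eq}\\
&u=0&&\text{on }(-\infty,T)\times\pa\Omega,\label{bc}\\
&\textstyle\sum_{|\alpha|\le5}\|\pa^\alpha\pa u(t)\|_{L^2(\Omega)}=O(|t|^{-2})
&&\text{as }t\to-\infty.\label{past}
\end{align}
Here $c_1,\dots,c_N$ are positive constants, $\nabla=(\pa_1,\pa_2,\pa_3)$,
$\pa_0=\pa_t$ and $\pa=(\pa_0,\nabla)$. The nonlinearity is
$$
F_i=G_i(\pa u)+\sum_{j=1}^N\sum_{k=1}^3\sum_{a=0}^3
g_{ij}^{ka}(\pa u)\,\pa_k\pa_au_j .
$$
Throughout, $G$ and $g$ are smooth and are real analytic near the origin, with
$G=O(|\pa u|^2)$ and $g(0)=0$. We also require $g_{ij}^{ka}=g_{ji}^{ka}$ and
$g_{ij}^{kl}=g_{ij}^{lk}$ $(1\le k,l\le3)$. We put $q=0$ in the semilinear case
$g\equiv0$, and $q=1$ otherwise. A solution is a $C^2$ function for which the
sum in \eqref{past} is locally bounded. The lifespan $T_\ve$ is the supremum of
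those $T$ for which a solution exists.

We first recall the results for obstacles with little trapping. In the whole
space, small solutions are global under the null condition, by Christodoulou
\cite{Chr} and Klainerman \cite{Kla}. In exterior domains, Shibata -- Tsutsumi
\cite{ST} treated cubic nonlinearities. Quadratic ones with the null condition
were treated by Keel -- Smith -- Sogge \cite{KSS} for star-shaped obstacles and
by Metcalfe \cite{Met} for non-trapping ones. Metcalfe -- Sogge \cite{MS},
Metcalfe -- Nakamura -- Sogge \cite{MNS} and Katayama -- Kubo \cite{KK} allowed
several speeds, and any obstacle whose local energy decays exponentially with a
loss of derivatives, such as those of Ikawa \cite{Ika}. Some later long time
results, for instance \cite{HM}, need only a sufficiently fast algebraic rate.

For a general obstacle no such decay is available. Burq \cite{Bur} proved that
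the cut-off resolvent grows at most exponentially and that the local energy
decays logarithmically. Stably trapped rays prevent any improvement, although
most individual frequencies behave much better \cite{LSW}. Logarithmic decay is
far from integrable, and is widely regarded as a cause of nonlinear
instability; see Keir \cite{Kei}, the numerical study \cite{BCPS}, and the norm
inflation theorem of Kehle -- Moschidis \cite{KM} for a related problem. For
systems like \eqref{eq}, we know of no lower bound in the literature that holds
for all obstacles, except the bound of order $1/\ve$ given by the energy
inequality.

Our purpose is to develop a small data theory which applies to every obstacle,
and to find its limit. We use sources that are analytic in time. There are two
main points.

The first is that, in a product of waves, the factor of highest time frequency
need not decay. It can be estimated by its energy, which does not feel the
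trapping. The huge constant in the local decay is then paid only at frequencies
which are at most half of the total frequency. In the perturbation series these
constants accumulate like the small divisors of the linearization problem of
Siegel \cite{Sie} and Brjuno \cite{Brj}.

The second is that this accumulation really takes place. We construct a cascade
of resonances in which each stage multiplies the frequency by a fixed number,
and multiplies the amplitude by a power of the lifetime of a trapped mode.

To state the results we fix $r_0$ with ${\mathcal O}\subset\{|x|<r_0\}$, and
write $\Omega_b=\Omega\cap\{|x|<b\}$ and $\jb{y}=(1+|y|^2)^{1/2}$. The
Dirichlet resolvent $R(\omega)=(-\Delta-\omega^2)^{-1}$, ${\rm Im}\,\omega>0$,
cut off to $\Omega_{3r_0}$, continues holomorphically across the real axis
(see \cite[Chapter 4]{DZ}). We set
$$
M(\lambda)=2+\sup_{-\lambda\le\omega\le\lambda}
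\|R(\omega)\|_{L^2(\Omega_{3r_0})\to L^2(\Omega_{3r_0})}.
$$
By \cite[Theorem 2]{Bur}, every obstacle has constants $A_0,C>0$ such that
\begin{equation}\label{burq}
\log M(\lambda)\le A_0\lambda+C .
\end{equation}

\begin{definition}\label{def}
{\rm (i)} A {\bf source} is a smooth function
$f:\R\times\overline\Omega\to\R^N$ which vanishes for $|x|\ge r_0$ and
decreases rapidly in $t$ with all its derivatives. We put
$$
\|f\|_*=\sup_{t,x}\ \jb{t}^{14}\sum_{|\alpha|\le160}|\pa^\alpha f(t,x)|.
$$
It has {\bf bandwidth} $\sigma$ if its Fourier transform in $t$ is supported in
$[-\sigma,\sigma]$.

\smallskip\noindent
{\rm (ii)} The obstacle satisfies the {\bf Brjuno condition} if
\begin{equation}\label{brjuno}
\int_1^\infty\frac{\log M(\lambda)}{\lambda^2}\,d\lambda<\infty .
\end{equation}

\smallskip\noindent
{\rm (iii)} $F$ satisfies the {\bf null condition} if the quadratic part of
$F_i$ can be written as $\sum_{j,k}Q_i^{jk}(u_j,u_k)$, with bilinear forms
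$$
Q_i^{jk}(v,v')=\sum_{|\alpha|=1}\ \sum_{1\le|\beta|\le1+q}
A^{jk}_{i,\alpha\beta}\,\pa^\alpha v\,\pa^\beta v',
$$
in such a way that $\sum_{\alpha,\beta}A^{jk}_{i,\alpha\beta}X^{\alpha+\beta}$
vanishes on the cone $X_0^2=c_i^2(X_1^2+X_2^2+X_3^2)$ whenever $c_j=c_k=c_i$.
Forms with this vanishing property are called null forms for the speed $c_i$.
\end{definition}

The numbers $14$ and $160$, like the other explicit constants below, have not
been optimized. Our main result is the following.

\begin{theorem}\label{thm1}
For every obstacle there is a constant $A>0$, depending only on $\Omega$, $r_0$
and the speeds, with the following property. Let $F$ satisfy the null condition
and let $\sigma>0$. Then there are $a,\ve_0,C>0$ such that
\begin{equation}\label{life}
T_\ve\ge\exp\bigl(a\,\ve^{-1/(q+A\sigma)}\bigr)
\end{equation}
for $0<\ve\le\ve_0$ and for all sources of bandwidth $\sigma$ with
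$\|f\|_*\le1$. Up to this time we have $|\pa u(t,x)|\le C\ve\jb{t}^{-1}$.
\end{theorem}

The bound \eqref{burq} makes the integral in \eqref{brjuno} diverge at most
logarithmically. This divergence is the only obstruction to global existence.

\begin{theorem}\label{thm2}
Suppose that the obstacle satisfies the Brjuno condition, and that $F$ is
semilinear and satisfies the null condition. For every $\kappa>0$ there are
$\ve_0,C>0$ with the following property. If a source $f$ extends
holomorphically to $|{\rm Im}\,t|<\kappa$, with $\|f(\cdot+is)\|_*\le1$ for
$|s|<\kappa$, then $T_\ve=\infty$ for $0<\ve\le\ve_0$, and
$$
|\pa u_i(t,x)|\le C\ve\jb{x}^{-1}\jb{c_it-|x|}^{-1}.
$$
\end{theorem}

For non-trapping obstacles and for those of Ikawa, $M$ grows at most
polynomially, whereas \eqref{brjuno} allows growth like
$\exp(\lambda/\log^2\lambda)$.

Our last theorem shows that Theorem \ref{thm2} is false for general obstacles,
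and that \eqref{life} has the right form, including its dependence on $\sigma$.
We write $\varrho=(x_1^2+x_2^2)^{1/2}$. The hypothesis holds for a Helmholtz
resonator: a hollow ball of inner radius $1$ with a small opening at a pole.

\begin{theorem}\label{thm3}
Suppose that $\{|x|<1,\ \varrho>1/4\}\subset\Omega$ and
$\{|x|=1,\ \varrho>1/4\}\subset\pa\Omega$. There are a semilinear system
\eqref{eq}, with speeds $1$ and $3$ and without quadratic terms, and an
absolute constant $b>0$, for which the following holds. For every
$\sigma\ge3000$ and every sufficiently small $\ve>0$, some source of bandwidth
$\sigma$ with $\|f\|_*\le1$ gives
$$
T_\ve\le\exp\bigl(\ve^{-b/\sigma}\bigr).
$$
\end{theorem}

Thus, for this obstacle and this system, the worst lifespan has
$\log\log T_\ve$ comparable to $\sigma^{-1}\log(1/\ve)$.

Several tools are borrowed. The use of translations and rotations alone, the
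treatment of the tangential derivative, and the stepwise improvement of
pointwise bounds come from \cite{KK}. The weights in our majorant series are
modelled on Davie's lemma as used by Carletti -- Marmi \cite{CM}. The passage
from a divergent series to exponentially long times is familiar in that
setting; see Carletti \cite{Car}. The use of a complex parameter to prove
divergence in Section 6 is in the spirit of P\'erez-Marco \cite{PM}.

Section 2 fixes the notation and Section 3 collects preliminary estimates. In
Section 4 we estimate band-limited linear waves. Theorems \ref{thm1} and
\ref{thm2} are proved in Section 5, and Theorem \ref{thm3} in Section 6. The
local decay estimate is proved in the appendix.

\section{Notation}

Except in Section 6 we rescale so that $r_0=1$. The letter $c$ denotes one of
the speeds $c_1,\dots,c_N$, and $c_*$ is the smallest of them. We put $c_0=0$,
$\eta=1/20$, $r=|x|$, and
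\begin{gather*}
\tau=\jb{|t|+r},\qquad w_c=\jb{ct-r},\\
w=\min_{0\le j\le N}w_{c_j},\qquad
w^{(c)}=\min_{0\le j\le N,\ c_j\ne c}w_{c_j}.
\end{gather*}
Note that $w_{c_0}=\jb r$, and that
\begin{equation}\label{sep}
\max(w_{c_j},w_{c_k})\ge C^{-1}\tau\qquad(c_j\ne c_k,\ 0\le j,k\le N).
\end{equation}
The symbol $\pf{a}{b}$ stands for the function equal to $a$ for $t\le0$ and to
$b$ for $t>0$. We fix a smooth radial function $\psi$ with $\psi=0$ for
$r\le1$ and $\psi=1$ for $r\ge2$.

Let $Z$ denote the fields $\pa_0,\dots,\pa_3$ and
$\Omega_{jk}=x_j\pa_k-x_k\pa_j$, which commute with $\pa_t^2-c^2\Delta$. We
write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
\begin{gather*}
|v|_m=\sum_{|\alpha|\le m}|Z^\alpha v|,\qquad \|v\|_m=\|\,|v|_m\|,\\
|v|_m^+=|v|_{m+2}+\jb r\sum_{|\alpha|\le m+1}|(\pa_t+c\pa_r)Z^\alpha v|.
\end{gather*}

Let $\cG$ be the algebra of smooth functions $g$ on $\R\times\overline\Omega$
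such that for all $\alpha$ and $n$ there is $C$ with
$|\pa^\alpha g|\le C\tau^{-n}\pf{1}{\jb t^C}$. Let $\cG_\lambda$ be the
subspace of those whose Fourier transform in $t$ is supported in
$[-\lambda,\lambda]$. Then
$\cG_\lambda\cG_{\lambda'}\subset\cG_{\lambda+\lambda'}$.

For $g\in\cG$, the Dirichlet problem $(\pa_t^2-c^2\Delta)v=g$ has a unique
solution $v=L[g;c]$ in $\cG$, namely Duhamel's integral from $t=-\infty$. This
follows from the energy inequality, elliptic regularity and the finite speed of
propagation. By uniqueness, $L$ commutes with convolution in $t$ by Schwartz
functions, so it preserves $\cG_\lambda$. The same is true of the retarded
solution $L_0[g;c]$ in the whole space.

We measure solutions by the energy norms
\begin{align*}
H_m(v)&=\sup_t\pf{\jb t^2}{\jb t^{-\eta}}
\sum_{|\alpha|\le m+q}\|\pa^\alpha\pa v(t)\|,\\
E_m(v)&=\sup_t\pf{1}{\jb t^{-11\eta}}
\sum_{|\alpha|\le q}\|\pa^\alpha\pa v(t)\|_m,
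\end{align*}
and by the pointwise norms
\begin{align*}
X_m(v)&=\sup_{t\le0}\tau^{6}|v|_{m+2}
+\sup_{t>0}\tau^{-13\eta}\bigl(\jb rw_c|\pa v|_{m+1}+\tau^{1-\eta}|v|_m^+\bigr),\\
Y_m(v)&=\sup_{t>0}\jb rw_c^{\eta}|\pa v|_{m+1},\\
D_m(v)&=\sup_{t\le0}\tau^{10}|v|_{m+2}
+\sup_{t>0}\bigl(\jb rw_c|\pa v|_{m+1}+\tau^{1-\eta}|v|_m^+\bigr).
\end{align*}
The last three suprema run over $x$ as well. For $u=(u_1,\dots,u_N)$ we add the
norms of the components, taking $c=c_i$ for $u_i$. For right-hand sides we use
\begin{align*}
H'_m(g)&=\sup_t\pf{\jb t^3}{\jb t^{1-\eta}}\sum_{|\alpha|\le m}\|\pa^\alpha g(t)\|,\\
E'_m(g)&=\sup_t\pf{\jb t^3}{\jb t^{1-11\eta}}\|g(t)\|_m,\\
N_m(g;p,W)&=\sup_{t,x}\pf{\tau^p}{W}\,|g|_m,
\end{align*}
where $W$ is one of the weights
$$
W_\delta=\jb r\tau^{1+\eta-\delta}w^{1+\eta},\qquad
W^{(c)}_\rho=\jb r\tau^\rho(w^{(c)})^{1+\eta},
$$
with $0\le\delta\le1$ and $0<\rho\le1$.

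\section{Preliminaries}

The shape of the obstacle enters through the following substitute for the decay
of local energy. Its proof is given in the appendix.

\begin{lemma}\label{local}
There is an absolute constant $n_0\ge1$ such that the following holds with
$$
\mu(\lambda)=\bigl(\lambda M(\lambda/c_*)\bigr)^{n_0},\qquad\lambda\ge1.
$$
Let $a(t)>0$ satisfy $a(s)\le C_0a(t)\jb{t-s}^{12}$. If $g\in\cG_\lambda$
vanishes for $r\ge2$ and $|g|_{m+4}\le a(t)$, then
$$
|L[g;c]|_m\le C\mu(\lambda)a(t)\qquad\text{for }r\le2,
$$
where $C$ is independent of $\lambda$.
\end{lemma}

Next we quote three estimates in $[0,\infty)\times\R^3$. They are contained in
\cite[Lemmas 3.3--3.5]{KK}, and go back to Asakura \cite{Asa}, Kubota --
Yokoyama \cite{KuY} and Katayama -- Yokoyama \cite{KaY}. Let
$(\pa_t^2-c^2\Delta)v=g$.
\begin{itemize}
\item[(a)] If the Cauchy data vanish and $W_0|g|_{m+1}\le1$, then
$$\tau w_c^\eta|v|_m+\jb rw_c^{1+\eta}|\pa v|_m\le C.$$
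\item[(b)] If the Cauchy data vanish and $W^{(c)}_\rho|g|_{m+1}\le1$, then
$$\tau^\rho|v|_m/\log(2+\tau/w_c)+\jb rw_c^\rho|\pa v|_m\le C.$$
\item[(c)] If $g=0$ and $|v(0,x)|_{m+1}\le\jb r^{-4}$, then
$|v|_m\le C\tau^{-1}w_c^{-2}$.
\end{itemize}
We need a version on the whole time axis.

\begin{lemma}\label{free}
Let $g\in\cG$ be defined on $\R\times\R^3$, with $N_{m+2}(g;p,W)\le1$ for some
$p\ge6$. Then $v=L_0[g;c]$ satisfies $|v|_m\le C\tau^{2-p}$ for $t\le0$. For
$t>0$ we have
\begin{equation}\label{f1}
|v|_m\le C\tau^{\delta-1}w_c^{-\eta},\qquad
|\pa v|_m\le C\tau^\delta\jb r^{-1}w_c^{-1-\eta}
\end{equation}
if $W=W_\delta$, and
\begin{equation}\label{f2}
|v|_m\le C\tau^{-\rho}\log(2+\tau/w_c),\qquad
|\pa v|_m\le C\jb r^{-1}w_c^{-\rho}
\end{equation}
if $W=W_\rho^{(c)}$.
\end{lemma}

\begin{proof}
For $t\le0$ the retarded potential gives
$$
|v|_{m+2}\le C\int_{\R^3}\frac{\jb{|t|+|x-y|+|y|}^{-p}}{|x-y|}\,dy\le C\tau^{2-p}.
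$$
Split $g$ smoothly into parts supported in $t\le0$ and in $t\ge-1$. For $t>0$
the first part generates a free wave, to which (c) applies. To the second part
we apply (a) or (b), after a unit translation in time. The factor $\tau^\delta$
in \eqref{f1} is obtained by cutting $g$ off to a unit neighborhood of the
backward cone of $(t,x)$. Indeed, on the part of that neighborhood lying after
time $-1$, the weight $\tau$ is at most $C\tau(t,x)$.
\end{proof}

We also use the standard inequalities
\begin{align}
&\|\varphi\|_{L^2(\Omega_2)}+\|\nabla\varphi\|_{H^{m+1}(\Omega)}
\le C\bigl(\|\Delta\varphi\|_{H^m(\Omega)}+\|\nabla\varphi\|\bigr),\label{ell}\\
&\jb r|v|\le C\|v\|_2.\label{sob}
\end{align}
The first holds when $\varphi$ vanishes on $\pa\Omega$; for the second see
\cite[Lemma 3.6]{KK}. Finally we recall the estimate for null forms.

\begin{lemma}\label{null}
Let $Q$ be a null form for the speed $c$. Then $Z^\alpha Q(v,v')$ is a sum of
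null forms in $(Z^\beta v,Z^\gamma v')$ with $|\beta|+|\gamma|\le|\alpha|$, and
$$
|Q(v,v')|\le C\jb r^{-1}\bigl(|v|_0^+|\pa v'|_1+|\pa v|_1|v'|_0^+\bigr).
$$
\end{lemma}

\begin{proof}
The first assertion holds because the space of null forms is invariant under
rotations. The second is trivial for $r\le1$. For $r\ge1$ put $X=(-c,x/r)$ and
$\pa_a=X_a\pa_r+\bar\pa_a$, so that
$|\bar\pa v|\le|(\pa_t+c\pa_r)v|+Cr^{-1}|v|_1$. We also have
$\pa_a\pa_bv'=X_aX_b\pa_r^2v'+O(|\bar\pa\pa v'|)$. The terms of $Q$ which
contain no $\bar\pa$ cancel.
\end{proof}

\section{Basic estimates}

In this section $\lambda\ge1$, $g\in\cG_\lambda$ and $v=L[g;c]$. All constants
are independent of $\lambda$. It is essential that $\mu(\lambda)$ does not
occur in the first theorem.

\begin{theorem}\label{energy}
We have
$$
H_m(v)\le C\lambda^qH_m'(g),\qquad
E_m(v)\le C\lambda^q\bigl(E'_m(g)+H'_{m+1}(g)\bigr).
$$
\end{theorem}

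\begin{proof}
Let $q=0$. The energy inequality gives
$\|\pa\pa_t^kv(t)\|\le C\int_{-\infty}^t\|\pa_t^kg\|\,ds$. Together with
\eqref{ell} and the equation, this proves the first estimate.

In the energy identity for $Z^\alpha v$, $|\alpha|\le m$, the trace theorem and
the first estimate bound the boundary integral by
$$
C\sum_{|\beta|\le m+1}\|\pa^\beta\pa v(t)\|^2
\le C\pf{\jb t^{-4}}{\jb t^{2\eta}}H'_{m+1}(g)^2 .
$$
Integration from $-\infty$ gives the second estimate, since $1/2+\eta=11\eta$.

Let $q=1$. Choose a Schwartz function $\varphi$ with $\widehat\varphi=1$ near
$[-1,1]$, and put $\varphi_\lambda(t)=\lambda\varphi(\lambda t)$. Then
$\pa_tv=\varphi_\lambda'*v$, so one more time derivative costs a factor
$C\lambda$ in the estimates just proved. By \eqref{ell} this yields the bound
for $H_m$, which also controls the part of $E_m$ coming from $r\le2$. For the
remaining part we use
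$\|\nabla^2(\psi Z^\alpha v)\|\le C\|\Delta(\psi Z^\alpha v)\|$ and
$c^2\Delta Z^\alpha v=\pa_t^2Z^\alpha v-Z^\alpha g$.
\end{proof}

\begin{theorem}\label{point}
With $\ell=13$ and $\mu=\mu(\lambda)$, we have
\begin{align}
X_m(v)&\le C\mu\,N_{m+\ell}(g;10,W_{13\eta}),\label{pX}\\
Y_m(v)&\le C\mu\,N_{m+\ell}(g;14,W^{(c)}_\eta),\label{pY}\\
Y_m(v)\le D_m(v)&\le C\mu\,N_{m+\ell}(g;14,W)
\quad\text{for }W=W_0,\ W_1^{(c)}.\label{pD}
\end{align}
\end{theorem}

\begin{proof}
Let $N_{m+\ell}(g;p,W)=1$, where $(p,W)$ is one of the four pairs above. Put
$$
a(t)=\pf{\jb t^{2-p}}{\jb t^{\delta-1-\eta}}\qquad\text{or}\qquad
a(t)=\pf{\jb t^{2-p}}{\jb t^{-\rho}},
$$
according as $W=W_\delta$ or $W=W_\rho^{(c)}$. By Lemma \ref{free}, the function
$v_0=L_0[\psi g;c]$ satisfies $|v_0|_{m+11}\le Ca(t)$ for $r\le2$. We have
$$
v-\psi v_0=L\bigl[(1-\psi^2)g+c^2[\Delta,\psi]v_0;c\bigr],
$$
and the function in the brackets belongs to $\cG_\lambda$. Hence Lemma
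\ref{local} gives $|v|_{m+6}\le C\mu a(t)$ for $r\le2$.

Now we apply Lemma \ref{free}, with $p-2$ in place of $p$, to
$$
\psi v=L_0\bigl[\psi g-c^2[\Delta,\psi]v;c\bigr].
$$
It follows that $|v|_{m+3}\le C\mu\tau^{4-p}$ for $t\le0$. It also follows that
\eqref{f1} or \eqref{f2} holds in $\Omega$, with $m+3$ and $C\mu$ in place of
$m$ and $C$.

It remains to estimate the tangential derivative in \eqref{pX} and \eqref{pD}
for $t>0$ and $r\ge1$. We set $\delta=0$ when $W=W_1^{(c)}$. For
$|\alpha|\le m+1$,
$$
(\pa_t-c\pa_r)(\pa_t+c\pa_r)(rZ^\alpha v)
=rZ^\alpha g+\frac{c^2}r\sum_{j<k}\Omega_{jk}^2Z^\alpha v .
$$
The right side is at most
$C\mu\tau^{\delta-1}\bigl(w^{-1-\eta}+r^{-1}\log(2+\tau)\bigr)$ in absolute
value. We integrate along the incoming radial ray which ends at $(t,x)$,
starting at time $0$. This ray lies in $\Omega$, the weight $\tau$ varies on it
by a bounded factor, and the integral of $w^{-1-\eta}$ over it is bounded.
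Therefore
$$
|(\pa_t+c\pa_r)(rZ^\alpha v)|\le C\mu\tau^{\delta-1}\log^2(2+\tau).
$$
Hence $|v|_m^+\le C\mu\tau^{\delta-1+\eta}$, as required.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We expand $F_i$ in its Taylor series and regard each term as a multilinear
expression $P(u^1,\dots,u^n)$. For $n=2$ it is one of the forms
$Q_i^{jk}(u^1_j,u^2_k)$. For $n\ge3$ it is a product of $n$ derivatives, each of
order between $1$ and $1+q$. By analyticity, the absolute values of the
coefficients of the terms of degree $n$ add up to at most $C^n$.

\subsection{Estimates of products}\label{prod}
Let $g$ be one of the terms obtained by applying at most $160$ vector fields to
$P$ with the Leibniz rule; there are at most $C^n$ of them. We single out one
factor of $g$ and call it the \emph{free factor}. All the other factors are
measured in $D_m$. In this subsection each norm of a factor is taken with $m$
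equal to the number of fields falling on that factor, and is normalized to $1$.
Factors $C^n$ are omitted.

By \eqref{sep}, each factor measured in $D_m$ is bounded by
$\pf{\tau^{-10}}{(\tau w)^{-1}}$. This has three consequences.
\begin{itemize}
\item[(1)] If only translations were applied and the free factor is measured in
$H_m$, then $H_0'(g)\le1$.
\item[(2)] If the free factor is measured in $E_m$, then $E'_0(g)\le1$.
\item[(3)] In the same case, \eqref{sob} gives
$|g|\le\pf{\tau^{-10}}{\jb r^{-1}\tau^{11\eta-1}w^{-1}}$. Hence
$N_0(g;10,W_{13\eta})\le1$.
\end{itemize}

Next let the free factor be measured in $X_m$. Then $|g|\le\tau^{-16}$ for
$t\le0$. We call $P$ \emph{exceptional} if $P=Q_i^{jk}$ with $c_j=c_k\ne c_i$.
If $P$ is not exceptional, then for $t>0$ the function $|g|$ is bounded by
$$
\frac{\tau^{14\eta-1}}{\jb r^2w_{c_i}},\qquad
\frac{\tau^{13\eta}}{\jb r^2w_{c_j}w_{c_k}},\qquad\text{or}\qquad
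\frac{\tau^{13\eta}}{\jb r(\tau w)^2}.
$$
These bounds correspond to a null form (Lemma \ref{null}), to $Q_i^{jk}$ with
$c_j\ne c_k$, and to $n\ge3$. By \eqref{sep}, each of them is at most
$\jb r^{-1}\tau^{14\eta-2}w^{-1}$. If $P$ is exceptional, then
$$
|g|\le\tau^{13\eta}\jb r^{-2}w_{c_k}^{-2}
\le\jb r^{-1}\tau^{13\eta-1}(w^{(c_i)})^{-2}.
$$
If in this case the free factor is also bounded in $Y_m$, then
$$
|g|\le\jb r^{-2}w_{c_k}^{-1-\eta}\le\jb r^{-1}\tau^{-1}(w^{(c_i)})^{-1-\eta}.
$$
Since $16\eta<1$, we have proved the following.
\begin{itemize}
\item[(4)] If $P$ is not exceptional and the free factor is measured in $X_m$,
then $N_0(g;14,W_0)\le1$.
\item[(5)] If $P$ is exceptional and the free factor is measured in $X_m$, then
$N_0(g;14,W_\eta^{(c_i)})\le1$. If it is measured in $X_m+Y_m$, then
$N_0(g;14,W_1^{(c_i)})\le1$.
\end{itemize}

\subsection{An ordering of the norms}
Let $d=4\ell+1=53$. We denote by $\cN_1,\dots,\cN_5$ the norms
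\begin{equation}\label{list}
H_{m+4\ell+1},\quad E_{m+4\ell},\quad X_{m+2\ell},\quad Y_{m+\ell},\quad D_m
\end{equation}
with $m=d$, and by $\cN_6,\dots,\cN_{10}$ the same norms with $m=2d$. We put
$\cN=\max_l\cN_l$. The next lemma says that a prescribed factor is multiplied
by $\mu$ only when it is measured in an earlier norm of this list.

\begin{lemma}\label{multi}
Let $P$ be a term of $F_i$ of degree $n$, and let $u^1,\dots,u^n\in\cG$. Suppose
that $g=P(u^1,\dots,u^n)\in\cG_\lambda$ with $\lambda\ge1$. Then for every
$s\in\{1,\dots,n\}$ and $1\le l\le10$,
$$
\cN_l(L[g;c_i])\le C^n\lambda^q
\Bigl(\cN_l(u^s)+\mu(\lambda)\max_{l'<l}\cN_{l'}(u^s)\Bigr)
\prod_{s'\ne s}\cN(u^{s'}).
$$
\end{lemma}

\begin{proof}
To apply Theorems \ref{energy} and \ref{point} we have to differentiate $g$ at
most $2d$ times if $l\le5$, and at most $3d$ times if $l\ge6$.

Consider first a Leibniz term in which each $u^{s'}$ with $s'\ne s$ receives at
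most $2d$ fields. We measure these factors in $D_{2d}=\cN_{10}$, and take $u^s$
as the free factor. We go through \eqref{list} in order.
\begin{itemize}
\item For $H_{m+4\ell+1}$, Theorem \ref{energy} and (1) require the same norm of
$u^s$.
\item For $E_{m+4\ell}$, Theorem \ref{energy}, (1) and (2) require the norms
$E_{m+4\ell}$ and $H_{m+4\ell+1}$ of $u^s$.
\item For $X_{m+2\ell}$, \eqref{pX} and (3) require $\mu E_{m+3\ell+2}(u^s)$.
\item For $Y_{m+\ell}$, \eqref{pY}, \eqref{pD}, (4) and (5) require
$\mu X_{m+2\ell}(u^s)$.
\item For $D_m$, \eqref{pD}, (4) and (5) require
$\mu(X_{m+\ell}+Y_{m+\ell})(u^s)$.
\end{itemize}
In the third case we have counted the two additional fields in \eqref{sob}. Each
of these bounds has the asserted form.

Now suppose that some $u^{s'}$ with $s'\ne s$ receives more than $2d$ fields.
Then $l\ge6$, and every other factor receives fewer than $d$ fields. We take
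$u^{s'}$ as the free factor and argue as before. The factor $u^s$ is then
measured in $D_d=\cN_5$, which precedes $\cN_l$.
\end{proof}

\subsection{The perturbation series}
Fix $\sigma>0$, and let $f=\sum_{j\ge1}f_j$, where $f_j$ is a source of
bandwidth $j\sigma$. Let $F^{(n)}$ be the multilinear form of the part of $F$ of
degree $n$. We define $u^{(j)}\in\cG_{j\sigma}$ recursively by
\begin{equation}\label{rec}
u_i^{(j)}=L\Bigl[\ve (f_j)_i+\sum_{n\ge2}\ \sum_{j_1+\dots+j_n=j}
F_i^{(n)}\bigl(u^{(j_1)},\dots,u^{(j_n)}\bigr);c_i\Bigr].
\end{equation}
Put
$$
\mu_j=\mu(1+j\sigma),\qquad x_j=\max_{1\le l\le10}\mu_j^{-l}\cN_l(u^{(j)}).
$$
In each term of \eqref{rec} we choose $s$ so that $j_s$ is largest, and apply
Lemma \ref{multi}. Since $\mu_{j_s}\le\mu_j$, we obtain
\begin{equation}\label{xj}
x_j\le Cj^q\ve\|f_j\|_*+j^q\sum_{n\ge2}C^n\sum_{j_1+\dots+j_n=j}
x_{j_1}\cdots x_{j_n}\prod_{s'\ne s}\mu_{j_{s'}}^{10}.
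\end{equation}
Here every $j_{s'}$ with $s'\ne s$ is at most $j/2$. We introduce the partial
Brjuno sums
$$
b_j=20\sum_{1\le k<j}k^{-2}\log\mu_k .
$$
As $\mu_k$ is increasing and $\sum_{k\le i<2k}i^{-2}\ge1/(2k)$, we have
\begin{equation}\label{davie}
\mu_k^{10}e^{kb_k}\le e^{kb_j}\qquad(j\ge2k).
\end{equation}
Moreover $j\cdot j_1!\cdots j_n!\le j!$ for $n\ge2$. Hence the numbers
$y_j=x_je^{-jb_j}(j!)^{-q}$ satisfy
$$
y_j\le C\ve e^{-jb_j}\|f_j\|_*
+\sum_{n\ge2}C^n\sum_{j_1+\dots+j_n=j}y_{j_1}\cdots y_{j_n}.
$$
For $z>0$ let
$$
S_J=\sum_{j\le J}z^jy_j,\qquad
\alpha(z)=C\ve\sum_{j\ge1}z^je^{-jb_j}\|f_j\|_* .
$$
Then $S_J\le\alpha(z)+\sum_{n\ge2}(CS_{J-1})^n$. By induction on $J$, there is
$\alpha_0\in(0,1/2)$ such that
\begin{equation}\label{major}
\sum_{j\ge1}z^jy_j\le2\alpha(z)\qquad\text{whenever }\alpha(z)\le\alpha_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
We take $f_1=f$ and $f_j=0$ for $j\ge2$. With $z$ a small multiple of $1/\ve$,
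\eqref{major} gives $y_j\le(C\ve)^j$. By \eqref{burq},
$$
\log\mu_k\le n_0A_0c_*^{-1}\sigma k+C\log(k+1).
$$
Thus $b_j\le A\sigma\log j+C$ with $A=20n_0A_0/c_*$, and
$$
\cN(u^{(j)})\le\mu_j^{10}x_j\le\bigl(C_1\ve j^{\,q+A\sigma}\bigr)^j .
$$
Let $J$ be the integer part of $(2eC_1\ve)^{-1/(q+A\sigma)}$. Then
\begin{equation}\label{trunc}
\sum_{j\le J}e^j\cN(u^{(j)})
\le\sum_{j\le J}eC_1\ve j^{\,q+A\sigma}2^{1-j}\le C\ve .
\end{equation}

The function $U=\sum_{j\le J}u^{(j)}$ satisfies \eqref{bc}, \eqref{past} and
$$
(\pa_t^2-c_i^2\Delta)U_i=F_i(\pa U,\nabla\pa U)+\ve f_i-\cR_i .
$$
Here $\cR$ is the sum of the terms $F^{(n)}(u^{(j_1)},\dots,u^{(j_n)})$ with all
$j_s\le J$ and $j_1+\dots+j_n>J$. By \eqref{trunc} and (1) in Subsection
\ref{prod},
\begin{equation}\label{res}
H_5'(\cR)\le Ce^{-J},\qquad |\pa U|_7\le C\ve\beta(t),
\end{equation}
where $\beta=\pf{\jb t^{-10}}{\jb t^{-1}}$.

We look for $u=U+v$. The equation for $v$ is
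\begin{multline*}
(\pa_t^2-c_i^2\Delta)v_i-\sum g_{ij}^{ka}(\pa u)\pa_k\pa_av_j\\
=\sum\bigl(g_{ij}^{ka}(\pa u)-g_{ij}^{ka}(\pa U)\bigr)\pa_k\pa_aU_j
+G_i(\pa u)-G_i(\pa U)+\cR_i .
\end{multline*}
We first multiply $\cR$ by a smooth step function which vanishes for $t\le-n$
and equals $1$ for $t\ge1-n$, and we require $v=0$ for $t\le-n$. The
compatibility conditions then hold. Put
$$
\mathcal E(t)=\sum_{|\alpha|\le5}\|\pa^\alpha\pa v(t)\|,\qquad
\mathcal F(t)=\sum_{|\alpha|\le5}\|\pa^\alpha\cR(t)\|.
$$
By the local theory (see \cite{ST,KSS}), a smooth solution exists as long as
$\mathcal E$ stays small.

We apply the energy inequality for the symmetric operator on the left to
$\pa_t^kv$, $k\le5$, which satisfy the Dirichlet condition. We then recover the
spatial derivatives by \eqref{ell}. In each product that occurs, at most one
factor $\pa^\alpha\pa v$ has $|\alpha|>3$, and the others are bounded by
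Sobolev's inequality. This gives
$$
\mathcal E(t)\le C\mathcal F(t)+C\int_{-\infty}^t
\bigl((\ve\beta+\mathcal E)\mathcal E+\mathcal F\bigr)\,ds .
$$
For small $\ve$, Gronwall's inequality and \eqref{res} yield
\begin{equation}\label{rem}
\mathcal E(t)\le Ce^{-J}\pf{\jb t^{-2}}{\jb t},
\end{equation}
as long as $\mathcal E$ is small and $\int_{-\infty}^t\mathcal E\,ds\le1$. By
continuity, \eqref{rem} holds for all $t\le e^{J/3}$, uniformly in $n$.

As $n\to\infty$, a subsequence converges locally in $C^2$, and the limit gives a
solution of \eqref{eq}--\eqref{past} for $t<e^{J/3}$. This proves \eqref{life}.
Finally, $|\pa v|\le Ce^{-J/3}\jb t^{-1}\le C\ve\jb t^{-1}$ on this interval,
which together with \eqref{res} gives the pointwise bound. \qed

\subsection{Proof of Theorem \ref{thm2}}
Now $q=0$, and we take $\sigma=1$. By \eqref{brjuno}, $b_j$ increases to a
finite limit $b_\infty$. We decompose $f$ by a smooth partition of unity of
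unit scale in the time frequency $\omega$, so that $f_j$ has frequencies in
$j-2\le|\omega|\le j$. Shifting the contour to ${\rm Im}\,t=\pm\kappa/2$ gives
$\|f_j\|_*\le Ce^{-\kappa j/2}$. Therefore
\begin{equation}\label{env}
\alpha(e^{b_\infty})=C\ve\sum_{j\ge1}e^{j(b_\infty-b_j)}\|f_j\|_*\le C\ve .
\end{equation}
By \eqref{davie} we have
$\cN(u^{(j)})\le\mu_j^{10}e^{jb_j}y_j\le e^{jb_\infty}y_j$. Hence \eqref{major}
gives $\sum_j\cN(u^{(j)})\le C\ve$ for small $\ve$. So $u=\sum_ju^{(j)}$
converges in all ten norms. By \eqref{rec} and the absolute convergence of the
Taylor series of $F$, it is a global solution. The pointwise estimate is
contained in $D_d(u)\le C\ve$. \qed

\section{Proof of Theorem \ref{thm3}}

We introduce a complex amplitude $z$ for the source. We first follow the cascade
for $z=1$, where each stage is much larger than the preceding ones, so that
these can be neglected. The three circles theorem then carries the conclusion
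to small $|z|$.

\subsection{Whispering gallery modes}
Let $\theta$ be the angle around the $x_3$-axis. A function is in the
\emph{sector} $m$ if it is $e^{im\theta}$ times an axially symmetric function.
In this subsection $m$ is large. The lowest Dirichlet eigenfunction of the unit
ball in the sector $\pm m$ is $\phi_m^\pm=\varphi_me^{\pm im\theta}$, where
$$
\varphi_m=a_m(\varrho/r)^m\,y(r)/r,\qquad
y(r)=a_m'\sqrt r\,J_{m+1/2}(\omega_mr).
$$
Here $\omega_m$ is the first positive zero of $J_{m+1/2}$. The positive
constants are chosen so that $\int_0^1y^2dr=1$ and $\|\phi_m^\pm\|_{L^2}=1$.
Then $\varphi_m\ge0$ and $a_m\ge(4\pi)^{-1/2}$.

We use the following classical facts (see \cite{Wat}). There is a constant $C_0$
with $\omega_m=m+\frac12+C_0m^{1/3}+o(1)$, so that $\omega_{m+1}-\omega_m\to1$.
Consecutive zeros of $J_{m+1/2}$ differ by more than $\pi$. Consequently all
other eigenvalues in the sector $\pm m$ exceed $\omega_m^2+1$. Also
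$y'(1)=-\sqrt2\,\omega_m$. Since $|y''|\le Cm^2y$ on $[1/2,1]$, it follows that
\begin{equation}\label{low}
\varphi_m\ge C^{-1}(1-r)\qquad\text{if }0\le1-r\le m^{-2},\ |x_3|\le m^{-1}.
\end{equation}
Elliptic regularity gives $\|\phi_m^\pm\|_{C^k}\le C_km^{k+2}$.

Let $\chi(\varrho)\ge0$ be smooth, equal to $0$ for $\varrho\le3/10$ and to $1$
for $\varrho\ge1/3$. We put $\Phi_m^\pm=\chi\phi_m^\pm$. This function, like the
others defined in the ball below, is extended by zero to the rest of $\Omega$.

Let $\Lambda=\sqrt{-\Delta}$ in $\Omega$, with the Dirichlet condition. The
space $\cB=H^{7/4}(\Omega)\cap H_0^1(\Omega)$ is the domain of $\Lambda^{7/4}$,
and it is an algebra. The operator
$$
S_c[g](t)=\pa_tL[g;c]=\int_{-\infty}^t\cos\bigl(c(t-s)\Lambda\bigr)g(s)\,ds
$$
satisfies $\|S_c[g](t)\|_\cB\le\int_{-\infty}^t\|g\|_\cB\,ds$ in the graph norm.

\begin{lemma}\label{resonance}
Let $G$ be a smooth function in the closed unit ball, in the sector $\pm m$,
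which vanishes for $r=1$ and for $\varrho\le3/10$. Put
$\Theta=\max(1/2-\varrho,0)$, and suppose that
$\|G\|_{H^2}+\|e^{m\Theta}G\|\le m^{C_1}$. Let $b$ be a function of bounded
variation, with total variation $|b|_V$. Suppose that its support and the point
$t$ lie in an interval of length $e^{m/12}$. Then, for $c=1,3$,
\begin{multline}\label{r1}
\Bigl\|S_c\bigl[b\,e^{ic\omega_m\cdot}\,G\bigr](t)
-\frac\gamma2\,e^{ic\omega_mt}\Phi_m^\pm\int_{-\infty}^tb\,ds\Bigr\|_\cB\\
\le m^C|b|_V^{1/8}\|b\|_{L^1}^{7/8},
\end{multline}
where $\gamma=\int G\,\overline{\phi_m^\pm}\,dx$. Moreover,
\begin{multline}\label{r2}
\Bigl\|S_1[b\,\Phi_m^\pm](t)
-\Phi_m^\pm\int_{-\infty}^t\cos\bigl((t-s)\omega_m\bigr)b(s)\,ds\Bigr\|_\cB\\
\le m^Ce^{-m/96}\|b\|_{L^1}.
\end{multline}
\end{lemma}

\begin{proof}
We drop the indices. Let $\Psi$ be in the sector $\pm m$, and let it solve the
Dirichlet problem $(-\Delta-\omega^2)\Psi=G'$ in the ball. Agmon's identity reads
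$$
\|\nabla(e^{m\Theta}\Psi)\|^2
-\int(\omega^2+m^2|\nabla\Theta|^2)|e^{m\Theta}\Psi|^2dx
={\rm Re}\int e^{2m\Theta}G'\,\overline\Psi\,dx .
$$
The first term is at least $\int m^2\varrho^{-2}|e^{m\Theta}\Psi|^2dx$. We have
$\omega^2\le2m^2$, and $\varrho^{-2}\ge4$ where $\Theta>0$. Hence
$$
\|e^{m\Theta}\Psi\|_{H^1}\le Cm\|\Psi\|+C\|e^{m\Theta}G'\|.
$$
We apply this first to $\phi$. We then apply it to the solution $\Psi\perp\phi$
with $G'=G-\gamma\phi$, which satisfies $\|\Psi\|\le\|G\|$. Since $\Theta\ge1/6$
where $\chi\ne1$, we obtain in $L^2(\Omega)$
\begin{equation}\label{quasi}
\begin{split}
&(\Lambda^2-\omega^2)\Phi=O(m^Ce^{-m/6}),\\
&G=\gamma\Phi+(\Lambda^2-\omega^2)(\chi\Psi)+O(m^Ce^{-m/6}),
\end{split}
\end{equation}
and $\|\chi\Psi\|_{H^1}\le m^C$.

The solution in \eqref{r1} is $k(\Lambda)G$, where
$$
k(\xi)=\int_{-\infty}^t\cos\bigl(c(t-s)\xi\bigr)b(s)e^{ic\omega s}\,ds .
$$
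For $\xi\ge0$ we have $|k(\xi)|\le\|b\|_{L^1}\le e^{m/12}|b|_V$, and
\begin{gather*}
|(\xi-\omega)k(\xi)|\le C|b|_V,\qquad
|k(\xi)-k(\omega)|\le Ce^{m/12}\|b\|_{L^1}|\xi^2-\omega^2|,\\
k(\omega)=\tfrac12e^{ic\omega t}\textstyle\int_{-\infty}^tb\,ds+O(|b|_V).
\end{gather*}
By \eqref{quasi}, the difference in \eqref{r1} is $O(m^C|b|_V)$ in $L^2$. It is
$O(m^C\|b\|_{L^1})$ in the domain of $\Lambda^2$, and interpolation gives
\eqref{r1}. In the same way, the difference in \eqref{r2} is
$O(m^Ce^{-m/12}\|b\|_{L^1})$ in $L^2$, and we interpolate again.
\end{proof}

\subsection{The system and the source}
We use complex unknowns, each of which stands for two real ones. The symbols
$P_*^\pm$, $P_\iota^\pm$, $V_\iota^\pm$ and $W_\iota$, with
$\iota\in{\mathbf Z}/2{\mathbf Z}$, now denote time derivatives of unknowns.
The symbol $Q$ denotes the divergence of a vector of three further unknowns.
There is also one real unknown $\zeta$.

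The unknowns belonging to $P_*^\pm$, $P_\iota^\pm$ and $Q$ solve linear wave
equations of speed $1$, and these are the only equations with a source. So we
may prescribe them and let them define the source. The remaining equations,
written for the time derivatives, are
\begin{align}
V_\iota^\pm&=S_1\bigl[P_{\iota-1}^\pm W_{\iota-1}^{20}
+\delta_{\iota0}P_*^\pm\,\Gamma(Q)\bigr],\label{sV}\\
W_\iota&=S_3\bigl[(V_\iota^+)^2V_\iota^-\bigr],\label{sW}
\end{align}
together with
\begin{equation}\label{sz}
(\pa_t^2-\Delta)\zeta=|\pa\zeta|^4+|W_0|^4 .
\end{equation}
Here $\delta_{\iota0}$ is the Kronecker delta, and $\Gamma$ is a smooth function
equal to $Q^2/(1-Q)$ for $|Q|\le2/3$. This is a system of the kind stated in the
theorem. For an integer $k$, the indices of $V_k^\pm$ and $W_k$ are read modulo
$2$.

Fix $\sigma\ge3000$, and let $K$ be a large even integer. Below, $o(1)$ refers
to $K\to\infty$ and is uniform in $k\le K+1$, and the constants $C$ do not
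depend on $k$ or $K$. Let $m_0=K^3$. We choose $m_1,m_2,\dots$ so that
$\lambda_k=\omega_{m_k}$ satisfy
$$
\nu_k:=\lambda_{k+1}-60\lambda_k\in[2,4].
$$
Then $\lambda_k=60^k(\lambda_0+O(1))$. We put
$$
t_k=e^{\lambda_k/20},\qquad t_{-1}=t_0^{1/60},\qquad I_k=[t_k/2,2t_k],
$$
and write $\Phi_k^\pm$ for $\Phi_{m_k}^\pm$.

Let $h$ be a Schwartz function with $0\le h\le h(0)=1$ and
$h(t)\le Ce^{-|t|^{1/2}}$, whose Fourier transform is non-negative and supported
in $[-1,1]$. One may take the square of the Fourier transform of a suitable
even non-negative Gevrey function. Let $\chi_1=(1-r^2)\tilde\chi(\varrho)$ in
the ball, where $\tilde\chi\ge0$ is smooth, equal to $0$ for $\varrho\le1/2$ and
to $1$ for $\varrho\ge2/3$. For $0\le k<K$ we define the pulses
$$
p_k^\pm=t_k^{-15}\,h\bigl((t-t_k)t_k^{-1/2}\bigr)\,e^{i\nu_kt}\,
\chi_1\,e^{i(\pm m_{k+1}-20m_k)\theta}.
$$
Write $\lambda_0=l\sigma/2+\nu_*$, with an integer $l$ and
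$\nu_*\in[2,2+\sigma/2]$. For $z\in{\mathbf C}$ we prescribe
$$
P_\iota^\pm=z\sum_{k<K,\ k\equiv\iota}p_k^\pm,\qquad
P_*^\pm=z\lambda_0^{-200}h(t)e^{i\nu_*t}\Phi_0^\pm .
$$
Finally, we prescribe the vector unknown to be
$\frac z4h(t)e^{i\sigma t/2}\,\Xi(x)$. Here $\Xi$ is $(1-r^{-3})x/3$ multiplied
by a cut-off in $\varrho$, equal to $0$ for $\varrho\le0.27$ and to $1$ for
$\varrho\ge3/10$. Then
$$
Q=\tfrac z4\,h(t)e^{i\sigma t/2}\qquad\text{on the support of }P_*^\pm .
$$

The functions $P_\iota^\pm$ and $P_*^\pm$ have frequencies in $[1,\sigma]$, so
their primitives in $t$ are their convolutions with a fixed Schwartz function.
All the prescribed unknowns satisfy the Dirichlet condition. They therefore
come from a source $zf$ of bandwidth $\sigma$, and $\|zf\|_*\le C_\sigma|z|$
with $C_\sigma$ independent of $K$.

\subsection{An upper bound}
Let $B_0=1$ and $B_{k+1}=\lambda_k^3t_k^{11/2}B_k^{60}$. Dividing $\log B_k$ by
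$60^k$ and summing, we find
\begin{equation}\label{Bk}
\log B_k=\lambda_k\Bigl(\frac{11k}{2400}+o(1)\Bigr).
\end{equation}
We claim that for $|z|\le2$ the equations \eqref{sV}, \eqref{sW} have a
$\cB$-valued solution up to time $2t_K$, and that on this interval
\begin{equation}\label{up}
\|V_k^\pm(t)\|_\cB\le\pf{\jb t^{-1}}{1}B_k\qquad
(t\le t_{k+1}/2,\ 0\le k\le K+1).
\end{equation}

A solution exists near $t=-\infty$, and can be continued while it is bounded, by
Picard iteration. This also shows that it is holomorphic in $z$. Suppose that
\eqref{up} holds up to some time with an additional factor $2$. Then
\begin{equation}\label{upW}
\|W_k(t)\|_\cB\le C\jb tB_k^3\qquad(t\le t_{k+1}/2).
\end{equation}
By \eqref{Bk}, both $W_0$ and $W_1$ are therefore bounded by
$\exp(C\log^2(t_0+|t|))$.

Outside $I_k$ the pulse $p_k^\pm$ has norm at most
$\exp(-\frac12(t_k+|t|)^{1/4})$. Hence the total contribution to \eqref{sV} of
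these tails of the pulses is at most
\begin{equation}\label{tail}
\pf{\jb t^{-1}}{1}\exp(-t_0^{1/5}).
\end{equation}
The term containing $P_*^\pm$ contributes at most $\frac14\pf{\jb t^{-1}}{1}$.
The part of $p_k^\pm$ in $I_k$ affects only $V_{k+1}^\pm$, and only after time
$t_k/2$. Its contribution is at most
$$
C\lambda_k^2\,t_k^{-15+1/2}(t_kB_k^3)^{20}\le B_{k+1}/8 .
$$
Summing these bounds gives \eqref{up}, and the claim follows by continuity.

\subsection{The cascade for $z=1$}
We prove by induction on $k\le K$ that there are $A_k>0$ and $\delta_k>0$ with
\begin{align}
&\|V_k^\pm(t)-A_ke^{i\lambda_kt}\Phi_k^\pm\|_\cB\le\delta_kA_k
\qquad(2t_{k-1}\le t\le2t_k),\label{i1}\\
&\int_{-\infty}^{2t_{k-1}}\|V_k^+\|_\cB^2\|V_k^-\|_\cB\,dt\le t_k^{1/2}A_k^3.
\label{i2}
\end{align}
These numbers will satisfy
\begin{gather}
A_0\ge e^{-3\lambda_0/\sigma},\qquad
A_{k+1}\ge\lambda_k^{-C}t_k^{11/2}A_k^{60},\label{i3}\\
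\delta_0=e^{-\lambda_0/320},\qquad\delta_{k+1}=\lambda_k^C\delta_k.\label{i4}
\end{gather}
As in \eqref{Bk}, the inequalities \eqref{i3} imply
\begin{equation}\label{Ak}
\log A_k\ge\lambda_k\Bigl(\frac{11k}{2400}-\frac3\sigma-o(1)\Bigr).
\end{equation}
Since $\lambda_0\ge K^3$, \eqref{i4} implies
$\lambda_k^C\delta_k\le\exp(C'K^2-K^3/320)=o(1)$ for every fixed $C$.

Let $k=0$. Up to time $2t_0$, and apart from \eqref{tail}, $V_0^\pm$ is generated
by $b(t)\Phi_0^\pm$, where
$$
b(t)=\lambda_0^{-200}\sum_{j\ge2}4^{-j}h(t)^{j+1}e^{i(\nu_*+j\sigma/2)t}.
$$
This function has only positive frequencies, so $\int be^{i\lambda_0t}dt=0$. All
powers of $h$ have non-negative Fourier transforms. Keeping only the term $j=l$,
we get
$$
A_0:=\frac12\int be^{-i\lambda_0t}dt
\ge\frac12\lambda_0^{-200}4^{-l}\int h^{l+1}dt\ge e^{-3\lambda_0/\sigma}.
$$
The part of $b$ in $|t|\ge t_{-1}$ is doubly exponentially small in $\lambda_0$.
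Applying \eqref{r2} to the rest, and using $3/\sigma\le1/1000$, we obtain
\eqref{i1}. By \eqref{up} the integral in \eqref{i2} is at most $Ct_{-1}$, which
proves \eqref{i2}.

Now assume \eqref{i1} and \eqref{i2} for some $k$. We apply \eqref{r1} with
$c=3$ and $G=(\Phi_k^+)^2\Phi_k^-$, taking for $b$ the characteristic function
of $[2t_{k-1},2t_k]$. The weighted bound required of $G$ follows from the one
proved for $\phi$ in Lemma \ref{resonance}. By \eqref{low}, the number
$\gamma_k=\int\chi^3\varphi_{m_k}^4dx$ is at least $\lambda_k^{-C}$. Since
$t_k^{-1/16}\le\delta_k$, we find
\begin{equation}\label{Wk}
W_k(t)=\tfrac12\gamma_kA_k^3\,t\,
\bigl(e^{3i\lambda_kt}\Phi_k^++O_\cB(\lambda_k^C\delta_k)\bigr)\qquad(t\in I_k).
\end{equation}

Let $k<K$. On $I_k$ it follows that
$$
p_k^\pm W_k^{20}=(\tfrac12\gamma_kA_k^3)^{20}\,b(t)
\bigl(e^{i\lambda_{k+1}t}G^\pm+O_\cB(\lambda_k^C\delta_k)\bigr),
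$$
where
$$
b(t)=t_k^{-15}t^{20}h\bigl((t-t_k)t_k^{-1/2}\bigr)1_{I_k}(t),\qquad
G^\pm=\chi_1\varphi_{m_k}^{20}e^{\pm im_{k+1}\theta}.
$$
Here $b\ge0$ and $|b|_V\le Ct_k^5$, while $\int b\,dt$ is comparable to
$t_k^{11/2}$. The functions $G^\pm$ are supported where $\Theta=0$. By
\eqref{low}, the number
$\gamma_k'=\int\chi_1\varphi_{m_k}^{20}\varphi_{m_{k+1}}dx$ is at least
$\lambda_k^{-C}$. We define
$$
A_{k+1}=\tfrac12\gamma_k'(\tfrac12\gamma_kA_k^3)^{20}\int b\,dt ,
$$
so that \eqref{i3} holds. By \eqref{r1}, for $2t_k\le t\le2t_{k+1}$ the interval
$I_k$ contributes
$$
A_{k+1}\bigl(e^{i\lambda_{k+1}t}\Phi_{k+1}^\pm+O_\cB(\lambda_k^C\delta_k)\bigr)
$$
to $V_{k+1}^\pm$. At all times its contribution is at most $\lambda_k^CA_{k+1}$.

Up to time $2t_{k+1}$, the rest of $V_{k+1}^\pm$ is bounded by \eqref{tail} if
$k=0$, and by $\pf{\jb t^{-1}}{1}B_{k-1}$ if $k\ge1$. By \eqref{Bk} and
\eqref{Ak}, both bounds are at most $\pf{\jb t^{-1}}{1}e^{-\lambda_0}A_{k+1}$.
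This proves \eqref{i1} for $k+1$. The integral in \eqref{i2} for $k+1$ is at most
$t_k\lambda_k^CA_{k+1}^3$, so the induction is complete.

\subsection{Blow-up for small amplitudes}
Let $\xi(t,x)=\chi_1(x)\chi_2(t-t_K)$, where $\chi_2\in C_0^\infty(-1,1)$ is
non-negative and not identically zero. Put
$$
\mathcal A(z)=\iint\xi\,W_0\,e^{-3i\lambda_Kt}\,\overline{\phi_{m_K}^+}\,dx\,dt .
$$
This function is holomorphic for $|z|<2$ and continuous for $|z|\le2$.

Suppose that, for some such $z$, the full system has a solution up to time
$2t_K$. By uniqueness, its components agree with those constructed above. We
multiply \eqref{sz} by $\xi^4$, which vanishes on $\pa\Omega$, and integrate by
parts:
$$
\iint\xi^4(|\pa\zeta|^4+|W_0|^4)\le4\iint\xi^3|\pa\xi||\pa\zeta|
\le\iint\xi^4|\pa\zeta|^4+C .
$$
Hence $|\mathcal A(z)|\le C_2$, with $C_2$ independent of $K$ and $z$.

Let $\mathcal M(s)=\max_{|z|=s}\log|\mathcal A(z)|$. Since $K$ is even,
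\eqref{Wk}, \eqref{low} and \eqref{Ak} give
$$
\mathcal M(1)\ge\lambda_K\Bigl(\frac1{20}+\frac{11K}{800}-\frac9\sigma-o(1)\Bigr).
$$
On the other hand, \eqref{upW} and \eqref{Bk} give
$$
\mathcal M(2)\le\lambda_K\Bigl(\frac1{20}+\frac{11K}{800}+o(1)\Bigr).
$$
By the three circles theorem, $\mathcal M$ is a convex function of $\log s$.
Thus, for $0<s<1$ and large $K$,
\begin{align*}
\mathcal M(s)&\ge\mathcal M(1)
-\frac{\log(1/s)}{\log2}\bigl(\mathcal M(2)-\mathcal M(1)\bigr)\\
&\ge\lambda_K\Bigl(\frac K{100}-\frac{15}\sigma\log\frac1s\Bigr).
\end{align*}

Given a small $\ve$, let $s=\ve/C_\sigma$, and let $K$ be the least even integer
not smaller than $3000\,\sigma^{-1}\log(1/s)$. Then
$\mathcal M(s)\ge K\lambda_K/200>\log C_2$. So there is $z$ with $|z|=s$ for which
no solution exists up to time $2t_K$. The source $zf/\ve$ has bandwidth $\sigma$
and norm at most $1$, and its lifespan satisfies
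$$
T_\ve\le2t_K\le\exp(K^360^K)\le\exp\bigl(\ve^{-20000/\sigma}\bigr)
$$
when $\ve$ is small. This proves Theorem \ref{thm3}. \qed

\subsection{Concluding remarks}
The proof of Theorem \ref{thm2} uses the analyticity of $f$ only through
\eqref{env}. If $\log M(\lambda)\le C\lambda^\vartheta$ with $0<\vartheta<1$,
then $j(b_\infty-b_j)\le Cj^\vartheta$. In that case sources of Gevrey order less
than $1/\vartheta$ in $t$ are allowed, and these may have compact support.

Three questions are left open. We have not shown that \eqref{brjuno} is
necessary for each individual obstacle, which would be the counterpart of
Yoccoz's theorem \cite{Yoc}. We have not decided which obstacles with stably
trapped rays satisfy \eqref{brjuno}. Finally, we do not know whether the factor
$j^q$ in \eqref{xj} can be avoided, which would extend Theorem \ref{thm2} to
quasilinear systems.

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{local}.}
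Let $R_0(\omega)$ be the free resolvent, and let $\mathbf 1$ denote
multiplication by the characteristic function of $\Omega_3$. For
${\rm Im}\,\omega>0$ we have $R'=2\omega R^2$, and
$$
\psi R=R_0(\psi-[\Delta,\psi]R),\qquad R\psi=(\psi+R[\Delta,\psi])R_0 .
$$
Therefore
$$
R'=2\omega R(1-\psi^2)R+(\psi+R[\Delta,\psi])\,R_0'\,(\psi-[\Delta,\psi]R).
$$
After multiplication by $\mathbf 1$ on both sides, this identity extends to real
$\omega$. For $k\ge1$ the kernel of $R_0^{(k)}$ is
$i^k|x-y|^{k-1}e^{i\omega|x-y|}/(4\pi)$, which is bounded on bounded sets.
Elliptic regularity gives
$$
\|[\Delta,\psi]R^{(k)}\mathbf 1\|\le C\jb\omega^2
\Bigl(1+\sum_{j\le k}\|\mathbf 1R^{(j)}\mathbf 1\|\Bigr),
$$
and the transposed operator obeys the same bound. Differentiating the identity
repeatedly, we find by induction that
$$
\|\mathbf 1R^{(k)}(\omega)\mathbf 1\|\le
C_k\bigl(\jb\omega M(|\omega|)\bigr)^{e_k},
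$$
where the exponent $e_k$ depends only on $k$.

Let $\Lambda=\sqrt{-\Delta}$. We have $\mathbf 1L[g;c]=\mathcal K*g$, where
$\mathcal K(t)=\mathbf 1(c\Lambda)^{-1}\sin(ct\Lambda)\mathbf 1$ for $t>0$ and
$\mathcal K(t)=0$ for $t<0$. The Fourier transform
$\int e^{i\omega t}\mathcal K(t)\,dt$ equals
$c^{-2}\mathbf 1R(\omega/c)\mathbf 1$. We extend this function from
$[-\lambda,\lambda]$ to a compactly supported $C^{14}$ function, by attaching at
each endpoint its Taylor polynomial of degree $14$ times a cut-off of unit
scale. The inverse Fourier transform $\mathcal K_\lambda$ of the extension
satisfies
$$
\|\mathcal K_\lambda(t)\|\le C\mu(\lambda)\jb t^{-14},
$$
provided that $n_0$ is large enough.

We claim that $\mathcal K*g=\mathcal K_\lambda*g$. If $g$ decreases rapidly in
$t$ and has frequencies in $[-\lambda,\lambda]$, this follows by taking Fourier
transforms. In general we apply it to $g((1-\delta)t,x)\varphi(\delta t)$, where
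$\varphi$ is a Schwartz function of bandwidth $1$ with $\varphi(0)=1$. Since
$\lambda\ge1$, this product still has frequencies in $[-\lambda,\lambda]$. We
then let $\delta\to0$. Dominated convergence applies to both convolutions,
because $\|\mathcal K(t)\|\le|t|$, while $g$ decreases rapidly as $t\to-\infty$
and is $O(\jb t^{12})$.

The assumption on $a$ now shows that $v=L[g;c]$ satisfies
$$
\|\pa_t^kv(t)\|_{L^2(\Omega_3)}\le C\mu(\lambda)a(t)\qquad(k\le m+4).
$$
Local elliptic estimates for $c^2\Delta v=\pa_t^2v-g$, with the Dirichlet
condition, give the same bound for all derivatives of order at most $m+2$ in
$L^2(\Omega_2)$. Sobolev's inequality finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Asa} F.~Asakura, Existence of a global solution to a semi-linear wave
equation with slowly decreasing initial data in three space dimensions,
Comm. Partial Differential Equations {\bf 11} (1986), 1459--1487.

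\bibitem{BCPS} G.~Benomio, A.~C\'ardenas-Avenda\~no, F.~Pretorius and
A.~Sullivan, On turbulence for spacetimes with stable trapping,
arXiv:2411.17445.

\bibitem{Brj} A.~D.~Brjuno, Analytic form of differential equations,
Trans. Moscow Math. Soc. {\bf 25} (1971), 131--288.

\bibitem{Bur} N.~Burq, D\'ecroissance de l'\'energie locale de l'\'equation des
ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du
r\'eel, Acta Math. {\bf 180} (1998), 1--29.

\bibitem{Car} T.~Carletti, Exponentially long time stability for
non-linearizable analytic germs of $({\mathbf C}^n,0)$, arXiv:math/0207006.

\bibitem{CM} T.~Carletti and S.~Marmi, Linearization of analytic and
non-analytic germs of diffeomorphisms of $({\mathbf C},0)$,
Bull. Soc. Math. France {\bf 128} (2000), 69--85.

\bibitem{Chr} D.~Christodoulou, Global solutions of nonlinear hyperbolic
equations for small initial data, Comm. Pure Appl. Math. {\bf 39} (1986),
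267--282.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, Mathematical Theory of Scattering
Resonances, Amer. Math. Soc., 2019.

\bibitem{HM} J.~Helms and J.~Metcalfe, The lifespan for 3-dimensional
quasilinear wave equations in exterior domains, arXiv:1204.4689.

\bibitem{Ika} M.~Ikawa, Decay of solutions of the wave equation in the exterior
of several convex bodies, Ann. Inst. Fourier {\bf 38} (1988), 113--146.

\bibitem{KK} S.~Katayama and H.~Kubo, An elementary proof of global existence
for nonlinear wave equations in an exterior domain, arXiv:0706.1833.

\bibitem{KaY} S.~Katayama and K.~Yokoyama, Global small amplitude solutions to
systems of nonlinear wave equations with multiple speeds, Osaka J. Math.
{\bf 43} (2006), 283--326.

\bibitem{KSS} M.~Keel, H.~Smith and C.~D.~Sogge, Global existence for a
quasilinear wave equation outside of star-shaped domains, J. Funct. Anal.
{\bf 189} (2002), 155--226.

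\bibitem{KM} C.~Kehle and G.~Moschidis, Weakly turbulent dynamics on
Schwarzschild--AdS black hole spacetimes, arXiv:2604.12118.

\bibitem{Kei} J.~Keir, Slowly decaying waves on spherically symmetric
spacetimes and an instability of ultracompact neutron stars, arXiv:1404.7036.

\bibitem{Kla} S.~Klainerman, The null condition and global existence to
nonlinear wave equations, Lectures in Appl. Math. {\bf 23} (1986), 293--326.

\bibitem{KuY} K.~Kubota and K.~Yokoyama, Global existence of classical
solutions to systems of nonlinear wave equations with different speeds of
propagation, Japan. J. Math. {\bf 27} (2001), 113--202.

\bibitem{LSW} D.~Lafontaine, E.~A.~Spence and J.~Wunsch, For most frequencies,
strong trapping has a weak effect in frequency-domain scattering,
arXiv:1903.12172.

\bibitem{Met} J.~Metcalfe, Global existence for semilinear wave equations
exterior to nontrapping obstacles, Houston J. Math. {\bf 30} (2004), 259--281.

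\bibitem{MNS} J.~Metcalfe, M.~Nakamura and C.~D.~Sogge, Global existence of
quasilinear, nonrelativistic wave equations satisfying the null condition,
Japan. J. Math. {\bf 31} (2005), 391--472.

\bibitem{MS} J.~Metcalfe and C.~D.~Sogge, Hyperbolic trapped rays and global
existence of quasilinear wave equations, Invent. Math. {\bf 159} (2005),
75--117.

\bibitem{PM} R.~P\'erez-Marco, Total convergence or general divergence in small
divisors, Comm. Math. Phys. {\bf 223} (2001), 451--464.

\bibitem{ST} Y.~Shibata and Y.~Tsutsumi, On a global existence theorem of small
amplitude solutions for nonlinear wave equations in an exterior domain,
Math. Z. {\bf 191} (1986), 165--199.

\bibitem{Sie} C.~L.~Siegel, Iteration of analytic functions, Ann. of Math.
{\bf 43} (1942), 607--612.

\bibitem{Wat} G.~N.~Watson, A Treatise on the Theory of Bessel Functions,
2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Yoc} J.-C.~Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et
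polyn\^omes quadratiques, Ast\'erisque {\bf 231} (1995), 3--88.

\end{thebibliography}

\end{document}
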